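\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The Gibbs sampler for mixture posteriors]{Rapid convergence of the Gibbs sampler to two-component Gaussian mixture posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
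We bound the relaxation time of the Gibbs sampler, with random relabelling, for the posterior of the symmetric two-component Gaussian mixture model. Given $n\gtrsim d$ observations in $\R^d$ and a true centre of norm $s\gtrsim (d/n)^{1/4}$, the relaxation time has exact order $1+s^{-2}$. If $n\gtrsim d^3$, it is $O(\sqrt{nd})$ for every $s\ge0$. The sampler therefore mixes in polynomial time from every initial point, with no separation condition. The previous polynomial bound for this model concerned a flattened power posterior. The proof uses a Lyapunov function in which the stable directions of the saddle are damped, together with a bounded perturbation of the potential that becomes convex after a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

We prove that label switching is the only obstruction to rapid mixing of the Gibbs sampler in the basic Bayesian mixture model, under explicit conditions on the sample size. Section~\ref{s:informal} describes the chain, the result and the main difficulties. Section~\ref{s:background} discusses earlier work.

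\subsection{Informal statement of main result}\label{s:informal}

Let $X_1,\dots,X_n$ be independent samples from
\[
 \tfrac12N(\theta_*,I_d)+\tfrac12N(-\theta_*,I_d),\qquad s=|\theta_*| .
\]
Give the unknown centre a prior density proportional to $e^{-\lambda|\theta|^2/2}$, where $0\le\lambda\le\sqrt{nd}$. For $n\geq d$ this includes the flat prior and the priors $N(0,I_d)$ and $N(0,I_d/d)$. With $p=n+\lambda$, the posterior is
\begin{equation}\label{e:U}
 \pi(\theta)\propto e^{-U(\theta)},\qquad
 U(\theta)=\frac p2|\theta|^2-\sum_{i=1}^n\log\cosh\ip{\theta,X_i}.
\end{equation}
It is invariant under $\theta\mapsto-\theta$, and in general it is not log-concave.

The standard sampler introduces labels $z\in\{\pm1\}^n$. From the current state $\theta$, it makes the following three moves.
\begin{enumerate}
\item \textbf{Label update.} Draw independent signs $z_i$ with means $\tanh\ip{\theta,X_i}$.
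\item \textbf{Parameter update.} Draw $\theta'\sim N(m(z),I_d/p)$, where $m(z)=p^{-1}\sum_iz_iX_i$.
\item \textbf{Relabelling.} Move to $\theta'$ or to $-\theta'$ with equal probability.
\end{enumerate}
The resulting kernel $P$ is reversible with respect to $\pi$ and non-negative definite. The third move does not affect the law of even statistics, so for label-invariant quantities our results also apply to the sampler without it.

\begin{definition}[Spectral gap and relaxation time]
For a kernel $P$ that is reversible with respect to $\pi$, set
\[
 \gap(P)=\inf_{\var_\pi(f)>0}\frac{\ip{f,(I-P)f}_{L^2(\pi)}}{\var_\pi(f)},
 \qquad \trel=\frac1{\gap(P)} .
\]
\end{definition}

\begin{theorem}\label{t:intro}
There is an absolute constant $C$ such that, for every $d\ge1$, $\theta_*\in\R^d$ and $n\ge Cd$, the following hold with probability at least $0.99$.
\begin{enumerate}
\item If $s\ge C(d/n)^{1/4}$, then $C^{-1}(1+s^{-2})\le\trel\le C(1+s^{-2})$.
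\item If $n\ge Cd^3$, then $\trel\le C\sqrt{nd}$, whatever the value of $s$.
\end{enumerate}
\end{theorem}

The precise statement, Theorem~\ref{t:main}, has an exponentially small failure probability and a lower bound for every $s$. In fixed dimension it determines the order of the relaxation time uniformly in $\theta_*$:
\[
 \trel\asymp 1+\min\{s^{-2},\sqrt n\}.
\]
We record two consequences.

\begin{corollary}\label{c:tv}
On the event of Theorem~\ref{t:intro}, for every initial point $\theta\in\R^d$ and every $\epsilon\in(0,1)$,
\[
 \|P^k(\theta,\cdot)-\pi\|_{\mathrm{TV}}\le\epsilon
 \quad\text{whenever}\quad
 k\ge C\,\trel\bigl(n(1+s^2)+\log(1/\epsilon)\bigr).
\]
\end{corollary}

The \emph{collapsed} sampler $P_{\mathrm c}$ integrates out $\theta$. It resamples one uniformly chosen label from its posterior law given the others, and then reverses all labels with probability $1/2$.

\begin{corollary}\label{c:collapsed}
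For all data, $\gap(P_{\mathrm c})\ge\gap(P)/n$. Thus the upper bounds of Theorem~\ref{t:intro} also bound the relaxation time of $P_{\mathrm c}$, measured in sweeps of $n$ updates.
\end{corollary}

The first part of Theorem~\ref{t:intro} holds down to the statistical limit of the model. When $s$ is below a constant multiple of $(d/n)^{1/4}$, no estimator improves on the trivial estimator $0$ by more than a constant factor in the minimax sense (see~\cite{WZ}). The second part covers this range too, including the singular case $\theta_*=0$. We do not claim that the condition $n\gtrsim d^3$, the power of $d$ in that range, or the factor $n$ in Corollary~\ref{c:tv} is optimal.

The plan of the proof comes from Son's work on tempering~\cite{Son}, which builds on Menz and Schlichting~\cite{MS}. There one studies each well separately and uses a Lyapunov function $e^{\gamma U}$ to reduce to a neighbourhood of the minimum. The drift condition can fail at a saddle, since the stable directions may make $\Delta U$ positive. This is repaired by a bounded perturbation of $U$ that flattens those directions, and the perturbation is then removed by the Holley--Stroock lemma~\cite{HS}.

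Two difficulties arise for the posterior~\eqref{e:U}. First, flattening $d-1$ directions changes the potential by an amount that grows with $d$, and the Holley--Stroock lemma loses the exponential of this amount. We therefore damp the stable directions in the diffusion matrix for which the drift is computed. This produces the same sign at the saddle and loses only a constant. Second, when $s\lesssim(d/n)^{1/4}$, the saddle and the minima merge and sampling noise determines the landscape. Here we do use a bounded perturbation of $U$. It retains the random quadratic part exactly, and we show that the perturbed measure has no bottleneck on a suitable half-ball, whatever that quadratic part is.

\subsection{Motivation and Background}\label{s:background}

The Gibbs sampler for mixtures was developed by Diebolt and Robert~\cite{DR}, who proved geometric convergence without a useful dependence on $n$ and $d$. Its failure to move between relabelled modes is well documented~\cite{CHR}. Random relabelling is due to Fr\"uhwirth-Schnatter~\cite{FS}, and Hobert, Roy and Robert~\cite{HRR} compared the spectra of the chains with and without it. Relabelling does not suffice for general mixtures. Tosh and Dasgupta~\cite{TD} gave data sets on which the collapsed sampler is slow even up to permutations, and with three or more components the population likelihood can have spurious local maxima~\cite{JZBWJ}.

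The symmetric two-component model is therefore the basic case in which rapid mixing can be expected. Its optimization counterpart, the EM algorithm, is well understood~\cite{XHM,DTZ,DHKWJY}. In particular, Wu and Zhou~\cite{WZ} proved that randomly initialized EM reaches a nearly optimal estimate in $O(\sqrt n)$ iterations with no separation condition.

For sampling, the closest result is that of Mou, Ho, Wainwright, Bartlett and Jordan~\cite{MHWBJ}. They proved a polynomial mixing bound for a Metropolis random walk with reflections in this model. Their target is a \emph{power posterior}, in which the likelihood is raised to a small power so that the empirical potential is close to its expectation. That comparison is unavailable for the posterior itself, where the fluctuations of $U$ grow with $n$. To our knowledge, it has remained open whether a standard Markov chain samples~\eqref{e:U} in time polynomial in $n$ and $d$ without separation.

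Several general theories come near this question. The bounds of~\cite{BC,AZ} rest on asymptotic normality of the posterior, which fails near $\theta_*=0$. For singular models, \cite{NM} analyses acceptance rates. The low-temperature results~\cite{Son,HIS} concern a fixed non-degenerate potential, with constants that are not polynomially controlled in $d$. Li and Erdogdu~\cite{LE} obtain polynomial dimension dependence by Lyapunov methods under quantitative strict saddle conditions. Finally, the labels form an Ising model with interaction matrix $(\ip{X_i,X_j}/p)$. The algorithm of~\cite{KLR} for such models has a cost exponential in the number of eigenvalues above one, which here can be of order $d$.

\subsection{Plan of the paper}

Section~\ref{s:main} contains the precise theorem and the key lemmas. We construct the Lyapunov function in Section~\ref{s:lyapunov} and prove the local Poincar\'e inequality in Section~\ref{s:local}. In Section~\ref{s:proof} we combine them, and prove the lower bound and the corollaries. Appendix~\ref{a:tools} contains two tools for spectral gaps, and Appendix~\ref{a:data} contains the concentration estimates.

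\section{Main result and the key lemmas}\label{s:main}

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the order on symmetric matrices. A \emph{test function} is a smooth bounded function on $\R^d$ with bounded gradient.

\subsection{Assumptions}

The parameter $D$ below sets the failure probability.

\begin{assumption}\label{a:main}
We have $D\ge d$ and $0\le\lambda\le\sqrt{nd}$. Moreover $n\ge C_0D$, for a sufficiently large absolute constant $C_0$.
\end{assumption}

Put
\[
 \delta=\sqrt{D/n},\qquad \rho^2=s^2+\delta .
\]
Thus $\delta$ is as small as we wish, and $\lambda/n\le\delta$. Replacing one observation by its negative changes neither $U$ nor $P$. We may therefore assume that
\[
 X_i=\theta_*+Z_i,\qquad Z_i\sim N(0,I_d)\ \text{independent}.
\]
We write $X=\theta_*+Z$ for a generic copy and $\E$ for expectation over it. Define
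\[
 \hat\Sigma=\frac1n\sum_iX_iX_i^T,\qquad
 S(\theta)=\frac1n\sum_iX_iX_i^T\sech^2\ip{\theta,X_i}.
\]
Then $\nabla^2U=pI-nS$.

\subsection{Main result}

\begin{theorem}\label{t:main}
There are absolute constants $C_0,C_*,C$ such that, under Assumption~\ref{a:main}, the following hold with probability at least $1-e^{-D}$.
\begin{enumerate}
\item For every value of $s$, we have $\trel\ge C^{-1}(1+\rho^{-2})$.
\item If $s^2\ge C_*\delta$, then $\trel\le C(1+s^{-2})$.
\item If $s^2<C_*\delta$ and $n\ge D^3$, then $\trel\le C\sqrt{nD}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:intro} follows by taking $D=d+5$. We call the signal \emph{strong} if $s^2\ge C_*\delta$, and \emph{weak} otherwise.

\subsection{Key lemmas}

The first lemma contains everything we use about the data. It is proved in Appendix~\ref{a:data}. Let $\xi_i=(1,Z_i)$ and $\xi=(1,Z)$, which are vectors in $\R^{d+1}$.

\begin{lemma}[Concentration]\label{l:data}
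With probability at least $1-e^{-D}$, the following hold. For every open or closed half-space $H$, and for $H=\R^d$,
\begin{equation}\label{e:halfspace}
 \Bigl\|\frac1n\sum_i\xi_i\xi_i^T\one_H(Z_i)-\E\,\xi\xi^T\one_H(Z)\Bigr\|\le C\delta .
\end{equation}
If $s\le1$, then for $k\in\{4,6\}$ and all $\theta$,
\begin{equation}\label{e:moments}
 \Bigl|\sum_i\ip{\theta,X_i}^k-n\E\ip{\theta,X}^k\Bigr|\le C\bigl(\sqrt{nD}+D^{k/2}\bigr)|\theta|^k .
\end{equation}
\end{lemma}

From now on we work on this event. For $g\in\{\tanh,\sech^2\}$, write $g(t)=g(-\infty)+\int\one_{\{t\ge y\}}g'(y)\,dy$. Since $g'$ is integrable, \eqref{e:halfspace} gives
\begin{equation}\label{e:bv}
 \sup_\theta\Bigl\|\frac1n\sum_i\xi_i\xi_i^Tg(\ip{\theta,X_i})-\E\,\xi\xi^Tg(\ip{\theta,X})\Bigr\|\le C\delta .
\end{equation}
Taking $H=\R^d$ gives $n^{-1}\sum_iZ_iZ_i^T\preceq2I$, and hence
\begin{equation}\label{e:S-bound}
 0\preceq S(\theta)\preceq\hat\Sigma\preceq2\theta_*\theta_*^T+4I .
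\end{equation}

For a constant matrix $A\succeq0$, let $\mathcal L_Af=\tr(A\nabla^2f)-\ip{A\nabla U,\nabla f}$. The drift of the Lyapunov function $W=e^{U/2}$ is described by the even function
\begin{equation}\label{e:Phi}
 \Phi_A=-\frac{\mathcal L_AW}{W}=\frac14\ip{A\nabla U,\nabla U}-\frac12\tr(A\nabla^2U).
\end{equation}
Set $\alpha=n\min\{s^2,1\}$ for a strong signal, and $\alpha=nd\delta$ for a weak signal.

\begin{lemma}[Lyapunov drift]\label{l:drift}
There are a matrix $A\succeq0$ and a bounded convex set $K$ with non-empty interior such that
\begin{equation}\label{e:drift}
 \Phi_A\ge c\alpha-C\alpha\one_{K\cup(-K)}\qquad\text{almost everywhere},
\end{equation}
and
\begin{equation}\label{e:metric}
 A\preceq C(I+S)^{-1}\ \text{ on }\R^d,\qquad \|S\|\le C\ \text{ on }K .
\end{equation}
For a strong signal, $\nabla^2U\succeq c\alpha I$ on $K$. For a weak signal, $s\leq1$ and
\begin{equation}\label{e:halfball}
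 K=\{\theta:|\theta|<R,\ \ip{\theta,v}>0\},\qquad s^2\le R^2\le\min\{C\delta,1\},
\end{equation}
where $v$ is a unit eigenvector of $\hat\Sigma$ for its largest eigenvalue.
\end{lemma}

Write $f_K$ for the mean of $f$ under $\pi$ conditioned on $K$.

\begin{lemma}[Local Poincar\'e inequality]\label{l:local}
For every test function $f$,
\begin{equation}\label{e:local}
 \int_K(f-f_K)^2\,d\pi\le\Lambda\int_K|\nabla f|^2\,d\pi .
\end{equation}
Here $\Lambda=C/\alpha$ for a strong signal, and $\Lambda=C\delta$ for a weak signal with $n\ge D^3$.
\end{lemma}

The last lemma passes from a Poincar\'e inequality to the discrete chain. It is proved in Appendix~\ref{a:tools}. Define
\[
 \mathcal D(f)=\int\ip{(I+S)^{-1}\nabla f,\nabla f}\,d\pi .
\]

\begin{lemma}[Comparison]\label{l:compare}
If $\var_\pi(f)\le(\Gamma/n)\mathcal D(f)$ for every even test function $f$, then $\trel\le1+\Gamma$. In the other direction, every even Lipschitz function $f$ satisfies
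\begin{equation}\label{e:reverse}
 \ip{f,(I-P)f}_{L^2(\pi)}\le\frac1p\int|\nabla f|^2\,d\pi .
\end{equation}
\end{lemma}

\section{Construction of the Lyapunov function (Proof of Lemma~\ref{l:drift})}\label{s:lyapunov}

We first explain the choice of $A$. Suppose the signal is strong and $s\le1$, and let $e=\theta_*/s$. Near the origin, $U$ has curvature about $-ns^2$ along $e$. Each of the other $d-1$ curvatures is bounded by a constant times $ns^2$, but their sum can dominate $\Delta U$. We give these directions a weight of order $1/d$, so that $\tr(A\nabla^2U)$ is negative near the origin.

Away from the critical points, the gradient term in~\eqref{e:Phi} is then of order at least $n^2s^6/d$. It exceeds the curvature term when $ns^4\gg d$. This is the strong signal condition.

We treat three ranges of $s$. The constants are fixed in the order $s_1$, $\kappa$, $C_*$, $M$, $C_0$. Throughout,
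\[
 T=\ip{\theta,X}\sim N\bigl(\ip{\theta,\theta_*},|\theta|^2\bigr),\qquad
 \sigma=\E\sech^2T,\qquad \tau=\E\tanh T .
\]
Gaussian integration by parts gives
\begin{equation}\label{e:stein}
 \E[Z\tanh T]=\sigma\theta .
\end{equation}

\subsection{Well-separated components}\label{s:large}

Assume $s\ge s_1$, where $s_1\ge30$ is a large absolute constant. Then $\alpha=n$. Write $\theta=ae+b$ with $b\perp e$, and let $\Pi=I-ee^T$. Take
\[
 A=s^{-2}ee^T+\frac1{200d}\Pi,\qquad
 K=\{ae+b:\ s/2\le a\le3s/2,\ |b|\le1\}.
\]
By~\eqref{e:S-bound}, $I+S\preceq7(s^2ee^T+\Pi)$, and so $A\preceq7(I+S)^{-1}$.

\smallskip
\textbf{Step 1: Derivatives of $U$.}
By~\eqref{e:bv} and~\eqref{e:stein},
\begin{equation}\label{e:grad-large}
 \frac1n\nabla U=\Bigl(1+\frac\lambda n-\sigma\Bigr)\theta-\tau\theta_*+\mathcal R,
 \qquad|\ip{\mathcal R,e}|\le C\delta s,\quad|\Pi\mathcal R|\le C\delta .
\end{equation}
The inequality $(s+y)^2\ge s^2/2-y^2$ and~\eqref{e:bv} give $\ip{Se,e}\ge s^2(\sigma-C\delta)/2-2$. Since $p\le2n$,
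\[
 \tr(A\nabla^2U)\le n\Bigl(\frac4{s^2}+\frac1{100}+C\delta-\frac\sigma2\Bigr)
 \le n\Bigl(\frac1{50}-\frac\sigma2\Bigr).
\]
Consequently
\begin{equation}\label{e:Phi-large}
 \Phi_A\ge\frac14\ip{A\nabla U,\nabla U}+n\Bigl(\frac\sigma4-\frac1{100}\Bigr).
\end{equation}
In particular $\Phi_A\ge-n/100$ everywhere.

\smallskip
\textbf{Step 2: Drift outside $K\cup(-K)$.}
We show that $\Phi_A\ge n/100$ there. By evenness, assume $a\ge0$. If $\sigma\ge1/10$, the claim follows from~\eqref{e:Phi-large}. So let $\sigma<1/10$. The coefficient of $\theta$ in~\eqref{e:grad-large} then lies in $[0.9,1.1]$.

Let $C'$ be a large absolute constant. If $|b|\ge C'\delta$, then $|\Pi\nabla U|\ge C'n\delta/2$. As $n\delta^2\ge d$, the first term in~\eqref{e:Phi-large} is at least $n$, and the claim follows.

Otherwise $|b|\le1/10$, because $\delta$ is small. We have
\[
 (s^2+1)a^2+|b|^2=\E T^2\ge\E\tanh^2T>0.9 .
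\]
Hence $sa\ge0.9$ and $|\theta|\le a+0.1\le sa/6$. Thus $\Prob(T<0)\le1/20$, and
\[
 \tau\ge\E\tanh^2T-2\Prob(T<0)\ge0.8 .
\]
Since $\theta\notin K$, either $a<s/2$ or $a>3s/2$. In both cases~\eqref{e:grad-large} gives $|\ip{\nabla U,e}|\ge ns/5$. Therefore $\Phi_A\ge(n^2-n)/100\ge n/100$. This proves~\eqref{e:drift}.

\smallskip
\textbf{Step 3: Convexity on $K$.}
Let $\theta\in K$, $\omega=\theta/|\theta|$ and $H=\{y:\ip{\omega,y}<-s/4\}$. Note that $|\theta|\le2a$. If $Z_i\notin H$, then
\[
 \ip{\theta,X_i}\ge sa/2\ge s^2/4,\qquad\text{so}\qquad\sech^2\ip{\theta,X_i}\le4e^{-s^2/2}.
\]
If $Z_i\in H$, then every unit vector $w$ satisfies
\[
 \ip{w,X_i}^2\le2s^2+2\ip{w,Z_i}^2\le32\ip{\omega,Z_i}^2+2\ip{w,Z_i}^2 .
\]
Let $G$ be a standard normal variable. By~\eqref{e:halfspace} and~\eqref{e:S-bound},
\[
 \|S(\theta)\|\le34\bigl(\E[G^2\one_{\{G>s/4\}}]+C\delta\bigr)+4e^{-s^2/2}(2s^2+4)\le\frac12 ,
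\]
provided $s_1$ is large and $\delta$ is small. Hence $\nabla^2U\succeq(n/2)I$ on $K$. This proves Lemma~\ref{l:drift} for $s\ge s_1$, and we now fix $s_1$.

\subsection{Estimates for a bounded signal}

For $s\le s_1$ we compare the derivatives of $U/n$ with those of
\[
 V(\theta)=\tfrac12|\theta|^2-\E\log\cosh\ip{\theta,X}.
\]
We use the notation
\[
 r=\min\{|\theta|,1\},\qquad\ell=s+|\theta|,\qquad\bar\ell=\min\{\ell,1\}.
\]
The next lemma is proved in Section~\ref{s:population}.

\begin{lemma}\label{l:population}
Let $s\le s_1$. For all $\theta$,
\begin{equation}\label{e:V-global}
 \|\nabla^2V\|\le s^2+Cr^2,\qquad\ip{\theta,\nabla V}\ge|\theta|^2(cr^2-s^2).
\end{equation}
Moreover, there is an absolute constant $\kappa\in(0,1)$ such that, for $s>0$, the open balls $B_0=B(0,\kappa s)$ and $B_\pm=B(\pm\theta_*,\kappa s)$ satisfy
\begin{align}
 \ip{\nabla^2V\,e,e}&\le-s^2/2&&\text{on }B_0,\label{e:V-saddle}\\
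 \nabla^2V&\succeq cs^2I&&\text{on }B_+\cup B_-,\label{e:V-min}\\
 |\nabla V|&\ge c\,\ell\,\bar\ell^{\,2}&&\text{outside }B_0\cup B_+\cup B_-.\label{e:V-grad}
\end{align}
\end{lemma}

The vector $X_i$ is the image of $\xi_i$ under a linear map of norm $(1+s^2)^{1/2}$. Hence \eqref{e:bv} gives the first of the estimates
\begin{equation}\label{e:U-V}
 \|n^{-1}\nabla^2U-\nabla^2V\|\le C\delta,\qquad|n^{-1}\nabla U-\nabla V|\le C\delta|\theta| .
\end{equation}
The second follows by integration, since both gradients vanish at $0$. Combining \eqref{e:U-V} with \eqref{e:V-global}, we obtain absolute constants $c_1,C_1>0$ such that
\begin{equation}\label{e:U-global}
 \|\nabla^2U\|\le C_1n(\rho^2+r^2),\qquad
 \ip{\theta,\nabla U}\ge n|\theta|^2(c_1r^2-C_1\rho^2).
\end{equation}

\subsection{Strong bounded signal}

Assume $C_*\delta\le s^2\le s_1^2$, with $C_*\ge1$. Since $\bar\ell\ge s/s_1$, we have $\delta\le s_1^2\bar\ell^{\,2}/C_*$. For large $C_*$, Lemma~\ref{l:population} and~\eqref{e:U-V} therefore give
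\begin{align*}
 \|\nabla^2U\|&\le C_2n\bar\ell^{\,2}&&\text{on }\R^d,\\
 \ip{\nabla^2U\,e,e}&\le-ns^2/4&&\text{on }B_0,\\
 \nabla^2U&\succeq c_2ns^2I&&\text{on }B_+\cup B_-,\\
 |\nabla U|&\ge c_2n\bar\ell^{\,3}&&\text{outside }B_0\cup B_+\cup B_-,
\end{align*}
where $c_2>0$ and $C_2\ge1$ do not depend on $C_*$. Take
\[
 A=ee^T+\frac\gamma dI,\qquad\gamma=\frac1{32C_2},\qquad K=B_+ .
\]
Then~\eqref{e:metric} follows from~\eqref{e:S-bound}, and $\nabla^2U\succeq c_2\alpha I$ on $K$.

It remains to check~\eqref{e:drift}. On $B_0$ we have $\bar\ell\le2s$. Thus
\[
 \tr(A\nabla^2U)\le-ns^2/4+4\gamma C_2ns^2=-ns^2/8,
\]
and $\Phi_A\ge ns^2/16$. At every point, $\tr(A\nabla^2U)\le2C_2n\bar\ell^{\,2}$. On $B_\pm$, where $\ell\le3s$, this gives $\Phi_A\ge-9C_2\alpha$. Outside the three balls it gives
\[
 \Phi_A\ge n\bar\ell^{\,2}\Bigl(\frac{\gamma c_2^2}4\cdot\frac{n\bar\ell^{\,4}}d-C_2\Bigr),
 \qquad\text{where}\quad\frac{n\bar\ell^{\,4}}d\ge\frac{C_*^2}{s_1^4}.
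\]
We fix $C_*$ so large that the bracket is at least $1$. Then $\Phi_A\ge\alpha$ in this region, which proves~\eqref{e:drift}.

\subsection{Weak signal}

Assume $s^2<C_*\delta$. Take $A=I$ and $R=M\rho$, where the absolute constant $M\ge1$ satisfies
\[
 c_1M^2\ge2C_1,\qquad c_1^2M^4/16\ge C_1+1 .
\]
Then $\delta\le R^2\le M^2(C_*+1)\delta$, and we choose $C_0$ so large that $R\le1$. Define $K$ by~\eqref{e:halfball}. Up to a null set, $K\cup(-K)$ is the ball $B(0,R)$. Again \eqref{e:metric} follows from~\eqref{e:S-bound}.

If $|\theta|\ge R$, then $r\ge M\rho$. By~\eqref{e:U-global}, $|\nabla U|\ge c_1nr^3/2$ and $\Delta U\le2C_1ndr^2$. Since $nr^4\ge M^4d$,
\[
 \Phi_I\ge ndr^2\bigl(c_1^2M^4/16-C_1\bigr)\ge ndR^2\ge\alpha .
\]
If $|\theta|<R$, then $\Phi_I\ge-C_1ndR^2\ge-C\alpha$. This completes the proof of Lemma~\ref{l:drift}. \qed

\subsection{Proof of Lemma~\ref{l:population}}\label{s:population}

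By~\eqref{e:stein} and the identity $\E XX^T=I+\theta_*\theta_*^T$,
\begin{align}
 \nabla V&=\theta\,\E\tanh^2T-\theta_*\,\E\tanh T,\label{e:DV}\\
 \nabla^2V&=-\theta_*\theta_*^T+\E[XX^T\tanh^2T].\label{e:D2V}
\end{align}
All one-dimensional marginals of $X$ have moments bounded in terms of $s_1$. Since $\tanh^2t\le\min\{t^2,1\}$, the last term of~\eqref{e:D2V} has norm at most $Cr^2$. This proves the first bound in~\eqref{e:V-global}, and also~\eqref{e:V-saddle} for small $\kappa$.

Next,
\[
 \ip{\theta,\nabla V}=-\ip{\theta,\theta_*}^2+\E[T^2-T\tanh T].
\]
The function $t^2-t\tanh t$ is at least $c\min\{t^4,t^2\}$. Also $\Prob(|T|\ge|\theta|/2)\ge1/2$, since $T$ is Gaussian with variance $|\theta|^2$. This proves the second bound in~\eqref{e:V-global}.

For~\eqref{e:V-min}, note that $\nabla^2V(\theta_*)$ is the Fisher information of the mixture. It is thus the covariance matrix of $X\tanh\ip{\theta_*,X}$. With $Y=s+G$ and $G$ standard normal, its eigenvalues are $\var(Y\tanh(sY))$ along $e$ and $\E\tanh^2(sY)$ on $e^\perp$. After division by $s^2$, both are continuous and positive on $(0,s_1]$, with limits $2$ and $1$ as $s\to0$. Hence $\nabla^2V(\theta_*)\succeq cs^2I$. Because $|(\tanh^2)'(t)|\le2|t|$, formula~\eqref{e:D2V} gives
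\[
 \|\nabla^2V(\theta)-\nabla^2V(\theta_*)\|\le C\kappa s^2\qquad\text{on }B_+ .
\]
We fix $\kappa$ small enough that~\eqref{e:V-min} follows. The ball $B_-$ is covered by evenness.

It remains to prove~\eqref{e:V-grad}. By~\eqref{e:DV}, the claim depends only on the position of $\theta$ and $\theta_*$ in a plane containing them. We may thus take $d\le2$, so that constants obtained by compactness are absolute. Consider the closed cone
\[
 \mathcal C=\{(\theta,\theta_*):\ |\theta|\ge\kappa s,\ |\theta-\theta_*|\ge\kappa s,\ |\theta+\theta_*|\ge\kappa s\},
\]
in which we allow $s=0$.

For small $\ell$, we have $\E\tanh^2T=|\theta|^2+O(\ell^4)$ and $\E\tanh T=\ip{\theta,\theta_*}+O(\ell^4)$. Hence
\[
 \nabla V=|\theta|^2\theta-\ip{\theta,\theta_*}\theta_*+O(\ell^5).
\]
The homogeneous cubic term vanishes only when $\theta\in\{0,\pm\theta_*\}$. It therefore has no zero on the compact set $\mathcal C\cap\{\ell=1\}$. This proves~\eqref{e:V-grad} for $\ell\le\ell_0$, where $\ell_0>0$ is absolute. For $\ell\ge4s_1+2$, we have $|\nabla V|\ge|\theta|-s-1\ge\ell/2$.

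In the remaining compact range it suffices to check that $\nabla V$ vanishes only at $0$ and $\pm\theta_*$. This is known~\cite{XHM,DTZ}, and the proof is short. If $\theta\ne0$ and $\nabla V(\theta)=0$, then \eqref{e:DV} forces $s>0$ and $\theta=ae$. Taking $a>0$ by evenness, we get $\E[Y\tanh(aY)]/a=1$. The left side is strictly decreasing in $a$, and $a=s$ is a solution because the score has mean zero. Hence $\theta=\theta_*$. \qed

\section{The local Poincar\'e inequality (Proof of Lemma~\ref{l:local})}\label{s:local}

For a strong signal, $\nabla^2U\succeq c\alpha I$ on the convex set $K$. Then~\eqref{e:local} follows from the Brascamp--Lieb inequality~\cite{BL}. The rest of this section concerns a weak signal, for which $U$ need not be convex on $K$.

\subsection{Proof of Lemma~\ref{l:local} for a weak signal}

Write points of $\R^d$ as $x=(x_1,x')$. We use the following lemma, which is proved in the next subsection.

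\begin{lemma}\label{l:halfball}
Let $F\colon\R^{d-1}\times\R\to\R$ be convex. The probability measure on the half-ball $\{|x|<R,\ x_1>0\}$ with density proportional to $e^{-F(x',|x|^2)}$ satisfies
\[
 \var(f)\le8R^2\int|\nabla f|^2
\]
for every test function $f$.
\end{lemma}

Let $Q=n\hat\Sigma-pI$, and define the perturbed potential
\[
 \hat U(\theta)=-\frac12\ip{Q\theta,\theta}+\frac n4|\theta|^4 .
\]
Choose orthonormal coordinates $x$ that diagonalize $Q$, with eigenvalues $q_1\ge\dots\ge q_d$ and with $x_1=\ip{\theta,v}$. In terms of $t=|x|^2$,
\[
 \hat U=\frac12\sum_{j\ge2}(q_1-q_j)x_j^2-\frac{q_1}2t+\frac n4t^2 .
\]
This is a convex function of $(x',t)$ for every realization of the data. So Lemma~\ref{l:halfball} applies to $e^{-\hat U}$ on $K$.

We now bound the perturbation. Let $\psi(y)=y^2/2-\log\cosh y$, which satisfies $|\psi(y)-y^4/12|\le Cy^6$ on $\R$. We have
\[
 U(\theta)-\hat U(\theta)=\sum_i\psi(\ip{\theta,X_i})-\frac n4|\theta|^4 .
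\]
For $|\theta|\le R$, the mean $\bar T=\ip{\theta,\theta_*}$ satisfies $|\bar T|\le R^2$. Hence
\[
 \E T^4=3|\theta|^4+6\bar T^2|\theta|^2+\bar T^4=3|\theta|^4+O(R^6),
 \qquad\E T^6\le CR^6 .
\]
Using~\eqref{e:moments} and $R^2\le C\delta$, we find that on $K$,
\begin{align*}
 |U-\hat U|&\le CR^4(\sqrt{nD}+D^2)+CR^6(n+D^3)\\
 &\le C\bigl((D^3/n)^{1/2}+D^3/n+(D^3/n)^{3/2}\bigr).
\end{align*}
This is at most an absolute constant $C_3$ when $n\ge D^3$. The Holley--Stroock argument~\cite{HS} now gives
\begin{align*}
 \inf_{a\in\R}\int_K(f-a)^2e^{-U}
 &\le e^{C_3}\inf_{a\in\R}\int_K(f-a)^2e^{-\hat U}\\
 &\le8R^2e^{C_3}\int_K|\nabla f|^2e^{-\hat U}
 \le8R^2e^{2C_3}\int_K|\nabla f|^2e^{-U}.
\end{align*}
This is~\eqref{e:local} with $\Lambda=C\delta$. \qed

\subsection{Proof of Lemma~\ref{l:halfball}}

We use the localization lemma of Lov\'asz and Simonovits~\cite{LS} in the following form~\cite[Corollary~2.4]{KLS}. Let $\mathcal T\subset\R^d$ be bounded, open and convex. Let $g,h$ be continuous on $\overline{\mathcal T}$, with $\int_{\mathcal T}g>0$ and $\int_{\mathcal T}h=0$. Then there are affine maps $\zeta\colon[0,1]\to\overline{\mathcal T}$ and $L\colon[0,1]\to[0,\infty)$ such that
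\[
 \int_0^1g(\zeta(u))L(u)^{d-1}\,du>0,\qquad\int_0^1h(\zeta(u))L(u)^{d-1}\,du=0 .
\]
The point of the proof is that, after a change of variables, the Jacobian converts the parameter on each segment into arc length.

\smallskip
\textbf{Step 1: Localization.}
It suffices to prove the inequality on $\{|x|<R,\ x_1>\epsilon\}$ and let $\epsilon\to0$. The map $x\mapsto(y,t)=(x',|x|^2)$ sends this set diffeomorphically onto the convex set
\[
 \mathcal T=\{(y,t):|y|^2+\epsilon^2<t<R^2\}.
\]
Moreover $dx=dy\,dt/(2x_1)$, where $x_1=(t-|y|^2)^{1/2}$.

Suppose the inequality fails for some $f$, which we may take to have mean zero. Apply the localization lemma to
\[
 g=(f^2-8R^2|\nabla f|^2)e^{-F}/x_1,\qquad h=fe^{-F}/x_1,
\]
regarded as functions of $(y,t)$. Here $\nabla f$ is still the gradient in $x$. We obtain a segment $\zeta(u)=(y(u),t(u))$. Let $x(u)$ be its preimage, and put $w(u)=L(u)^{d-1}e^{-F(\zeta(u))}$. Then
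\begin{equation}\label{e:needle}
 \int_0^1f\,w\,\frac{du}{x_1}=0,\qquad
 \int_0^1f^2w\,\frac{du}{x_1}>8R^2\int_0^1|\nabla f|^2w\,\frac{du}{x_1},
\end{equation}
with the integrands evaluated along $x(u)$. The segment is not a single point, since otherwise $f$ would vanish there and the strict inequality would fail.

\smallskip
\textbf{Step 2: Geometry of the curve.}
The function $q(u)=x_1(u)^2=t(u)-|y(u)|^2$ satisfies $\ddot q=-2|\dot y|^2$, where $\dot y$ is constant. Therefore
\[
 x_1^2|\dot x|^2=q|\dot y|^2+\dot q^2/4
\]
has derivative $\dot q\,(|\dot y|^2+\ddot q/2)=0$. Hence $du/x_1$ is a positive constant multiple of arc length on the curve $x(u)$.

Since $q$ is concave, $x_1$ has total variation at most $2R$ along the curve. The component $y$ moves along a segment of length at most $2R$. The curve thus has length $l\le4R$. Finally, $w$ is log-concave in $u$, so it is unimodal along the curve.

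\smallskip
\textbf{Step 3: A one-dimensional inequality.}
Parametrize the curve by arc length $\varsigma\in[0,l]$, and let $\varsigma_0$ maximize $w$. If $\eta$ lies between $\varsigma_0$ and $\varsigma$, then $w(\varsigma)\le w(\eta)$. By the Cauchy--Schwarz inequality,
\[
 (f(\varsigma)-f(\varsigma_0))^2w(\varsigma)\le|\varsigma-\varsigma_0|\,\Bigl|\int_{\varsigma_0}^\varsigma f'(\eta)^2w(\eta)\,d\eta\Bigr| .
\]
Integrate in $\varsigma$. Using the first relation in~\eqref{e:needle} and $|f'|\le|\nabla f|$, we get
\[
 \int f^2w\,d\varsigma\le\int(f-f(\varsigma_0))^2w\,d\varsigma
 \le\frac{l^2}2\int|\nabla f|^2w\,d\varsigma\le8R^2\int|\nabla f|^2w\,d\varsigma .
\]
This contradicts the second relation in~\eqref{e:needle}. \qed

\section{Global estimates for the sampler (Proof of Theorem~\ref{t:main})}\label{s:proof}

\begin{proof}[Proof of the upper bounds]
Let $f$ be an even test function, normalized so that $f_K=0$. By Lemma~\ref{l:hardy} below, the drift bound~\eqref{e:drift}, and the evenness of $f$ and $\pi$,
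\[
 c\alpha\int f^2\,d\pi\le\int\ip{A\nabla f,\nabla f}\,d\pi+2C\alpha\int_Kf^2\,d\pi .
\]
Apply~\eqref{e:local} to the last term. By~\eqref{e:metric}, both resulting gradient terms are controlled by $\mathcal D(f)$, and so
\[
 \var_\pi(f)\le C(\alpha^{-1}+\Lambda)\mathcal D(f).
\]
Lemma~\ref{l:compare} gives $\trel\le1+Cn(\alpha^{-1}+\Lambda)$. For a strong signal this is at most $C(1+s^{-2})$. For a weak signal, $\alpha^{-1}\le\delta$, and the bound is at most $Cn\delta=C\sqrt{nD}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Since $P$ is non-negative definite, $\trel\ge1$. We may therefore assume that $\rho$ is smaller than any prescribed absolute constant. In particular, $s\le1$ and $2C_1\rho^2<c_1$.

The second inequality in~\eqref{e:U-global} then implies
\[
 \ip{\theta,\nabla U}\ge n(c_1r^4/2-C\rho^4).
\]
Indeed, this is immediate where $c_1r^2\ge2C_1\rho^2$. Elsewhere $r=|\theta|$, and it follows from Young's inequality. Integration by parts gives $\int\ip{\theta,\nabla U}\,d\pi=d\le n\rho^4$. Hence $\int r^4\,d\pi\le C\rho^4$. Another integration by parts and~\eqref{e:U-global} give
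\[
 J:=\int(\partial_1U)^2\,d\pi=\int\partial_1^2U\,d\pi\le Cn\rho^2 .
\]

The density $\varphi$ of $\theta_1$ under $\pi$ satisfies $\sup\varphi\le\frac12\int|\varphi'|\le\frac12\sqrt J$. Thus $f(\theta)=|\theta_1|$ has a density bounded by $\sqrt J$, which forces $\var_\pi(f)\ge1/(12J)$. Since $f$ is even and $1$-Lipschitz, \eqref{e:reverse} yields $\gap(P)\le12J/p\le C\rho^2$.
\end{proof}

For the corollaries, let
\begin{equation}\label{e:joint}
 \mu(\theta,z)\propto\exp\Bigl(-\frac p2|\theta|^2+\sum_iz_i\ip{\theta,X_i}\Bigr)
\end{equation}
be the joint posterior. Its marginals are $\pi$ and $\nu(z)\propto e^{p|m(z)|^2/2}$. The first two moves of the sampler draw from its conditional laws.

\begin{proof}[Proof of Corollary~\ref{c:tv}]
Both $P(\theta,\cdot)$ and $\pi$ are mixtures of the laws $N(m(z),I/p)$, the latter with weights $\nu(z)$. Since $0\le p|m(z)|^2\le n\|\hat\Sigma\|$, the bound~\eqref{e:S-bound} gives
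\[
 \nu(z)\ge2^{-n}e^{-n(s^2+2)}\qquad\text{for every }z .
\]
So $P(\theta,\cdot)$ has density at most $e^{n(s^2+3)}$ with respect to $\pi$. As $P$ is reversible and non-negative definite,
\[
 \|P^k(\theta,\cdot)-\pi\|_{\mathrm{TV}}\le\tfrac12(1-\gap(P))^{k-1}e^{n(s^2+3)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:collapsed}]
The kernel $P_{\mathrm c}$ annihilates odd functions, so it suffices to treat even $g\colon\{\pm1\}^n\to\R$. Under $\mu$, the labels are independent given $\theta$. The law of total variance and the Efron--Stein inequality give
\begin{align*}
 n\ip{g,(I-P_{\mathrm c})g}_{L^2(\nu)}
 &=\sum_i\E_\mu\var(g\mid z_{-i})\\
 &\ge\sum_i\E_\mu\var(g\mid\theta,z_{-i})\ge\E_\mu\var(g\mid\theta).
\end{align*}
The two conditional expectation operators between $L^2(\pi)$ and $L^2(\nu)$ are adjoint to each other. They therefore have the same norm on even functions of mean zero, and the square of this norm is $1-\gap(P)$. Hence the last expression is at least $\gap(P)\var_\nu(g)$.
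\end{proof}

\appendix

\section{Tools for bounding the spectral gap}\label{a:tools}

The first lemma is the usual integrated form of a Lyapunov condition (compare~\cite{BBCG}), written for a general constant diffusion matrix.

\begin{lemma}\label{l:hardy}
For every constant matrix $A\succeq0$ and every test function $f$,
\[
 \int\Phi_Af^2\,d\pi\le\int\ip{A\nabla f,\nabla f}\,d\pi .
\]
\end{lemma}

\begin{proof}
The measure $\pi$ has Gaussian tails and $\nabla^2U$ is bounded. Integration by parts therefore gives
\[
 \int f\ip{A\nabla f,\nabla U}\,d\pi=\frac12\int f^2\bigl(\ip{A\nabla U,\nabla U}-\tr(A\nabla^2U)\bigr)\,d\pi .
\]
Insert this into the expansion of $\int|A^{1/2}(\nabla f-\frac12f\nabla U)|^2\,d\pi\ge0$.
\end{proof}

Lemma~\ref{l:compare} is in the spirit of the analysis of the proximal sampler in~\cite{CCSW}. The labels are discrete, however, so we apply the Poincar\'e inequality after a full step of the chain.

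\begin{proof}[Proof of Lemma~\ref{l:compare}]
Let $P_0$ be the kernel formed by the first two moves. With $\mu$ as in~\eqref{e:joint}, we have $P_0f=\E_\mu[g\mid\theta]$, where $g=\E_\mu[f\mid z]$. Thus $P_0$ is self-adjoint, non-negative definite and of finite rank, and its range consists of test functions. It commutes with $\theta\mapsto-\theta$. The kernel $P$ equals $P_0$ on even functions and vanishes on odd ones. Hence $\gap(P)=1-\beta$, where $\beta$ is the largest eigenvalue of $P_0$ on even functions of mean zero.

Assume $\beta>0$, and let $f$ be a corresponding eigenfunction of norm one. Put $h=P_0f=\beta f$. Differentiating $h=\E_\mu[g\mid\theta]$ gives
\[
 \nabla h=\cov\Bigl(g,\sum_iz_iX_i\Bigm|\theta\Bigr),
 \qquad\text{while}\qquad
 \cov\Bigl(\sum_iz_iX_i\Bigm|\theta\Bigr)=nS .
\]
By the Cauchy--Schwarz inequality, $\ip{w,\nabla h}^2\le n\var(g\mid\theta)\ip{(I+S)w,w}$ for every $w\in\R^d$. Take $w=(I+S)^{-1}\nabla h$ and integrate to get
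\[
 \mathcal D(h)\le n\,\E_\mu\var(g\mid\theta)=n(\E_\mu g^2-\E_\mu h^2)=n(\beta-\beta^2).
\]
The hypothesis now gives $\beta^2\le\Gamma(\beta-\beta^2)$. That is, $1-\beta\ge1/(1+\Gamma)$.

Finally, $\ip{f,(I-P)f}_{L^2(\pi)}=\E_\mu\var(f\mid z)$ for even $f$. So \eqref{e:reverse} follows from the Poincar\'e inequality for $N(m(z),I/p)$.
\end{proof}

\section{Concentration of the data (Proof of Lemma~\ref{l:data})}\label{a:data}

\begin{proof}[Proof of~\eqref{e:halfspace}]
Fix a unit vector $u\in\R^{d+1}$, and put $w_i=\ip{u,\xi_i}^2$. Then $\E e^{w_i/8}\le2$. Let
\[
 Y=\sup_H\Bigl|\sum_i\bigl(w_i\one_H(Z_i)-\E[w_i\one_H(Z_i)]\bigr)\Bigr| .
\]
Split $w_i=w_i'+w_i''$, where $w_i'=w_i\one_{\{w_i\le1/\delta\}}$. For independent uniform signs $\varepsilon_i$, set
\[
 Y'=\sup_H\Bigl|\sum_i\varepsilon_iw_i'\one_H(Z_i)\Bigr| .
\]
Symmetrization gives $\E e^{\delta Y}\le\E\exp(2\delta Y'+2\delta\sum_iw_i'')$.

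Condition on the data. The class of sets $H$ has VC dimension $d+1$. Its covering number at radius $\epsilon\in(0,1)$ in $L^2$ of any probability measure is thus at most $(2/\epsilon)^{Cd}$ \cite[Theorem~8.3.18]{Ver}. Apply this to the measure with mass proportional to $(w_i')^2$ at $Z_i$. Dudley's entropy bound then gives $\E_\varepsilon Y'\le C\sqrt d\,|w'|$, where $|w'|$ is the Euclidean norm. By the bounded differences inequality,
\[
 \E_\varepsilon e^{2\delta Y'}\le\exp\bigl(C\delta\sqrt d\,|w'|+2\delta^2|w'|^2\bigr)\le\exp\bigl(Cd+C\delta^2|w'|^2\bigr).
\]

Hence $\E e^{\delta Y}\le e^{Cd}(\E e^{y})^n$, where $y=C\delta^2(w_1')^2+2\delta w_1''$. The truncation level ensures that both $y\le C\delta w_1$ and $y\le C\delta^2w_1^2$. For small $\delta$, it follows that
\[
 \E e^y\le1+\E[ye^y]\le1+C\delta^2\,\E[w_1^2e^{C\delta w_1}]\le1+C'\delta^2 .
\]
Since $n\delta^2=D\ge d$, we obtain $\E e^{\delta Y}\le e^{CD}$. Therefore $\Prob(Y\ge Bn\delta)\le e^{-(B-C)D}$ for every $B>0$.

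The norm of a symmetric matrix is at most twice the maximum of the absolute value of its quadratic form over a $1/4$-net of the sphere. There is such a net with at most $9^{d+1}$ points. A union bound with large $B$ proves~\eqref{e:halfspace} with failure probability at most $e^{-D}/2$.
\end{proof}

\begin{proof}[Proof of~\eqref{e:moments}]
We use the following inequality~\cite[Theorem~3.1]{KC}. Let $a\in(0,1]$, and let $Y_i$ be independent centred variables with $\E\exp(|Y_i/L|^a)\le2$. Then for all $t>0$,
\[
 \Prob\Bigl(\Bigl|\sum_{i=1}^nY_i\Bigr|\ge C_aL\bigl(\sqrt{nt}+t^{1/a}\bigr)\Bigr)\le2e^{-t}.
\]
For $s\le1$ and a unit vector $u$, it applies to $Y_i=\ip{u,X_i}^k-\E\ip{u,X}^k$, with $a=2/k$ and an absolute constant $L$.

The sum $\sum_iY_i$ is a homogeneous polynomial of degree $k$ in $u$. By polarization, its Lipschitz constant on the unit ball is at most $C$ times its supremum norm on the sphere. This norm is therefore at most twice the maximum over a net with $e^{Cd}$ points. Taking $t$ to be a large multiple of $D$ proves~\eqref{e:moments} for both values of $k$, with failure probability at most $e^{-D}/2$.
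\end{proof}

\end{document}
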